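# On neutral inclusions in linear elasticity. A converse of Hashin's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that concentric balls are the only coated inclusions which leave a hydrostatic strain field in an isotropic elastic solid unperturbed. This holds in every dimension, provided that the core and the shell have different shear moduli and the three bulk moduli are not all equal. The proof rests on a reduction of the equilibrium equations to a problem posed in the core alone. For anisotropic cores of definite contrast, the same reduction characterizes pairs of confocal ellipsoids. We also show that a coated inclusion made of isotropic materials is never neutral to all uniform loads, whatever its shape, unless the three shear moduli coincide.

**Contents.** 1. Introduction. 2. Classical coated ellipsoids. 3. Characterization of neutral inclusions. 4. The case of isotropic phases. 5. Non-hydrostatic polarizations. A. The overdetermined problem.

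## 1 Introduction

An inclusion is called *neutral* if it can be inserted into a uniform field without changing the field outside. The notion goes back to Mansfield's reinforced holes [16]. Its best known instance is Hashin's coated ball [7], which is neutral to hydrostatic pressure. Assemblages of such balls attain the Hashin–Shtrikman bounds on the bulk modulus of a composite [8]. Coated confocal ellipsoids play a similar role in electrostatics [14] and in the theory of optimal elastic microstructures [5, 6], see [18, Chapter 7]. Under shear, coated balls yield only an approximate model [2]. This limits their use in elastostatic cloaking [21].

It is natural to ask whether other shapes can be neutral. For the conductivity equation the answer is known. Many shapes are neutral to a single field [20], while neutrality to all uniform fields forces confocal ellipsoids. The latter was proved in the plane by Kang and Lee [11]. In space, Kang, Lee and Sakaguchi [12] related the question to an overdetermined boundary value problem, which they solved in the isotropic case. The general case was settled recently in [1].

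In elasticity, Kang [10] proved that a planar coated inclusion neutral to a hydrostatic load consists of concentric disks. His proof uses complex potentials and needs an additional inequality between the moduli. To our knowledge, the problem has remained open in three dimensions, which is the setting of Hashin's construction.

In this paper we solve it in every dimension $N\ge2$. Denote by $\kappa$ and $\mu$ the bulk and shear moduli, and by the indices $c,s,m$ the core, the shell and the surrounding matrix. Suppose that $\mu_c\ne\mu_s$ and that $\kappa_c,\kappa_s,\kappa_m$ are not all equal. Then *a coated inclusion is neutral to a hydrostatic load if and only if it consists of concentric balls and*

$$
\kappa_m=\kappa_s+\frac{\theta(\kappa_c-\kappa_s)}{1+(1-\theta)(\kappa_c-\kappa_s)/M},\qquad M=\kappa_s+\frac{2(N-1)}{N}\,\mu_s, \tag{1}
$$

*where $\theta$ is the volume fraction of the core* (see Section 4). Neither assumption on the moduli can be dropped. In contrast to conductivity, a single load suffices to determine the shape.

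In Section 2 we fix the setting and recall the potential of a confocal pair. The main result is Theorem 3.2, which also covers anisotropic cores and cavities. Its proof shows that neutrality forces the strain in the core to be uniform, which leads to the overdetermined problem of [12]. Counterparts of this reduction for conductivity, with $N$ applied fields, are found in [12, 1]. The null Lagrangian that we use is familiar from the translation method [5, 18].

In Section 5 we show that the failure of coated balls under shear cannot be repaired by changing their shape, if all shears are admitted and the phases are well ordered. We deduce that there is no neutrality to all loads, ordered phases or not, unless $\mu_c=\mu_s=\mu_m$. The Appendix contains a proof of the known result on the overdetermined problem, under our regularity assumptions.

We do not classify inclusions neutral to a single load of general type, such as one shear. Anisotropic shells are not treated either.

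## 2 Classical coated ellipsoids

### 2.1 Neutrality

By a *body* we mean a bounded connected open set $G\subset\mathbb R^N$, $N\ge2$, such that $G$ is the interior of $\overline G$, the boundary $\partial G$ has measure zero, and $\mathbb R^N\setminus\overline G$ is connected. Bounded Lipschitz domains with connected boundary are bodies. A *coated inclusion* is a pair of bodies $(D,\Omega)$ with $\overline D\subset\Omega$. We set

$$
\theta=|D|/|\Omega|,\qquad \rho=\chi_\Omega-\theta^{-1}\chi_D ,
$$

so that $\int\rho=0$.

Let $\mathrm{Sym}$ be the space of real symmetric $N\times N$ matrices. We write $X:Y=\sum X_{ij}Y_{ij}$, and $\operatorname{dev}X$ for the traceless part of $X$. The symmetric and skew parts of $\nabla u$ are denoted by $\varepsilon(u)$ and $\omega(u)$.

The elasticity tensor $C$ equals $C_c$ in $D$, $C_s$ in $\Omega\setminus D$, and $C_m$ outside $\Omega$. These are constant self-adjoint operators on $\mathrm{Sym}$. The tensor $C_m$ is positive definite, and $C_c$ is positive semidefinite, so that cavities are included. The shell is isotropic:

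$$
C_sX=2\mu_s\operatorname{dev}X+\kappa_s(\operatorname{tr}X)I,\qquad \kappa_s,\mu_s>0 .
$$

We write $\delta C=C_c-C_s$.

**Definition 2.1.** *A coated inclusion is* neutral to the load $E\in\mathrm{Sym}$ *if the equation $\operatorname{div}C\varepsilon(u)=0$ has a solution $u\in H^1_{\rm loc}(\mathbb R^N;\mathbb R^N)$ with $u=Ex$ outside $\Omega$.*

A load is *trivial* if $C_cE=C_sE=C_mE$. Every inclusion is neutral to such a load. The *polarization* of a load is

$$
P=(C_m-C_s)E ,
$$

and we call it *hydrostatic* if $P=pI$ with $p\in\mathbb R$.

In terms of $v=u-Ex$, neutrality means that there is $v\in H^1(\mathbb R^N;\mathbb R^N)$, vanishing outside $\Omega$, with

$$
\operatorname{div}\big(C_s\varepsilon(v)-P\chi_\Omega+\tau\big)=0,\qquad \tau=\chi_D\,\delta C\big(E+\varepsilon(v)\big). \tag{2}
$$

For vector fields with square integrable gradients, Plancherel's theorem gives $\int|\varepsilon(v)|^2=\int|\omega(v)|^2+(\operatorname{div}v)^2$. Hence, with $M$ as in (1),

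$$
\int_{\mathbb R^N}C_s\varepsilon(v):\varepsilon(\varphi)=\int_{\mathbb R^N}M\operatorname{div}v\,\operatorname{div}\varphi+2\mu_s\,\omega(v):\omega(\varphi). \tag{3}
$$

### 2.2 The potential of a confocal pair

For $a_1,\dots,a_N>0$, consider the confocal ellipsoids

$$
\mathcal E(\lambda)=\Big\{x:\ \sum_{k=1}^N\frac{x_k^2}{a_k+\lambda}<1\Big\},\qquad\lambda\ge0,
$$

and let $D=\mathcal E(0)$, $\Omega=\mathcal E(\ell)$ with $\ell>0$. For $x\notin D$, define the confocal coordinate $\lambda(x)$ by $x\in\partial\mathcal E(\lambda(x))$, and set $\lambda(x)=0$ in $D$. With $R(s)=\prod_k(a_k+s)^{1/2}$, put

$$
w(x)=\frac{R(\ell)}4\int_{\lambda(x)}^{\ell}\Big(1-\sum_{k=1}^N\frac{x_k^2}{a_k+s}\Big)\frac{ds}{R(s)}\quad\text{in }\Omega, \tag{4}
$$

and $w=0$ outside $\Omega$. This function is positive in $\Omega$ and of class $C^1$, with

$$
\partial_kw=-\frac{R(\ell)}2\,x_k\int_{\lambda(x)}^\ell\frac{ds}{(a_k+s)R(s)}\quad\text{in }\Omega.
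$$

We have $\sum_k(a_k+s)^{-1}=2R'/R$, and $\sum_kx_k\,\partial_k\lambda/(a_k+\lambda)=2$ in the shell. It follows that

$$
\Delta w=\rho\ \text{ in }\mathbb R^N,\qquad w=0\ \text{ outside }\Omega,\qquad \nabla^2w=A=\mathrm{const}\ \text{ in }D, \tag{5}
$$

where $A$ is the diagonal matrix with the entries

$$
A_k=-\frac{R(\ell)}2\int_0^\ell\frac{ds}{(a_k+s)R(s)}. \tag{6}
$$

In particular, $A$ is a multiple of $I$ if and only if the ellipsoids are concentric balls.

The overdetermined problem (5) has no other solutions.

**Theorem 2.2** ([1]; see [12] for $N=3$ and scalar $A$). *If (5) has a solution for a coated inclusion $(D,\Omega)$, then, after a Euclidean motion, $D$ and $\Omega$ are confocal ellipsoids as above, and $w$ is given by (4).*

A proof for arbitrary bodies is given in the Appendix.

## 3 Characterization of neutral inclusions

The relevant comparison of the core with the shell is expressed by the self-adjoint operator

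$$
TX=\delta C\,X+M(\operatorname{tr}X)I,\qquad X\in\mathrm{Sym}.
$$

**Definition 3.1.** *The core is* stiff *if $T$ is positive definite. It is* soft *if $\delta C\,X:X<0$ for all traceless $X\neq0$. In either case it has* definite contrast.

The contrast is definite whenever $\delta C$ is positive or negative definite. It is also definite for every isotropic core with $\mu_c\ne\mu_s$, whatever the value of $\kappa_c\geq 0$, since then

$$
TX=2(\mu_c-\mu_s)\operatorname{dev}X+\Big(\kappa_c+\frac{2(N-1)}N\mu_s\Big)(\operatorname{tr}X)I. \tag{7}
$$

**Theorem 3.2.** *Let the core have definite contrast, and let $E$ be a non-trivial load with hydrostatic polarization $P=pI$. A coated inclusion is neutral to $E$ if and only if it satisfies two conditions:*

i) *$D$ and $\Omega$ are confocal ellipsoids;*

ii) *$p\ne0$, and the matrix $A$ from (5) satisfies*

$$
\delta C\Big(E+\frac pM A\Big)=\frac p\theta\,I. \tag{8}
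$$

*Proof.* By (3), equation (2) says that

$$
\int_{\mathbb R^N}\big(M\operatorname{div}v-p\chi_\Omega\big)\operatorname{div}\varphi+2\mu_s\,\omega(v):\omega(\varphi)\ +\int_D\delta C\big(E+\varepsilon(v)\big):\varepsilon(\varphi)=0 \tag{9}
$$

for all $\varphi\in H^1_{\rm loc}$. No decay of $\varphi$ is needed, because all integrands vanish outside $\Omega$.

Suppose that i) and ii) hold, and set $v=(p/M)\nabla w$. Then $\omega(v)=0$ and $M\operatorname{div}v-p\chi_\Omega=-(p/\theta)\chi_D$, so (9) follows from (8). This part does not use the definiteness of the contrast.

Conversely, let $v$ vanish outside $\Omega$ and satisfy (9). We first determine the divergence and the rotation in the shell.

**Lemma 3.3.** *In $\mathbb R^N\setminus\overline D$ we have $M\operatorname{div}v=p\chi_\Omega$ and $\omega(v)=0$.*

*Proof.* Put $f=M\operatorname{div}v-p\chi_\Omega$. Take $\varphi=\nabla\psi$ in (9), with $\psi\in C_c^\infty(\mathbb R^N\setminus\overline D)$. We obtain $\int f\,\Delta\psi=0$, so $f$ is harmonic in the connected set $\mathbb R^N\setminus\overline D$. It vanishes outside $\Omega$, and hence in all of this set.

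Equation (9) now gives $\sum_j\partial_j\omega_{ij}=0$ in $\mathbb R^N\setminus\overline D$, where $\omega=\omega(v)$. Apply $\partial_k$ to the identity $\partial_k\omega_{ij}+\partial_i\omega_{jk}+\partial_j\omega_{ki}=0$ and sum over $k$. This shows that $\omega_{ij}$ is harmonic there, so it vanishes for the same reason as $f$. ∎

The operator $T$ is invertible. This is clear for a stiff core. For a soft core, its quadratic form is negative definite on the hyperplane of traceless matrices, while

$$
TI:I=C_cI:I+2N(N-1)\mu_s>0,
$$

so that the form is non-degenerate. We may therefore define $B\in\mathrm{Sym}$ and $h\in H^1_{\rm loc}$ by

$$
TB=pI-\delta C\,E,\qquad h=v-Bx . \tag{10}
$$

By Lemma 3.3 and $|\partial D|=0$, only the core contributes to (9). This equation takes the form

$$
\mathcal B(h,\varphi)=0\quad\text{for all }\varphi\in H^1_{\rm loc}, \tag{11}
$$

with the symmetric bilinear form

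$$
\mathcal B(h,\varphi)=\int_DT\varepsilon(h):\varepsilon(\varphi)+2\mu_s\,\omega(h):\omega(\varphi).
$$

**Lemma 3.4.** *The solution $v$ can be chosen so that $\nabla v=B$ in $D$.*

*Proof.* For a stiff core, take $\varphi=h$ in (11). This gives $\varepsilon(h)=\omega(h)=0$ in $D$.

For a soft core the form $\mathcal B$ is indefinite, and we split $h$ into two parts on which it has opposite signs. The function $\chi_D\operatorname{div}h-\operatorname{div}v$ is square integrable and compactly supported. Let $\psi$ be its Newtonian potential, so that

$$
\Delta\psi=\chi_D\operatorname{div}h-\operatorname{div}v,\qquad \nabla^2\psi\in L^2(\mathbb R^N).
$$

Set

$$
h_+=v+\nabla\psi,\qquad h_-=-Bx-\nabla\psi,\qquad h=h_++h_- .
$$

The field $h_+$ has a square integrable gradient, and

$$
\operatorname{div}h_+=\chi_D\operatorname{div}h,\qquad \omega(h_+)=\omega(v).
$$

Both vanish outside $D$, the second one by Lemma 3.3. Their integrals over $D$ may thus be extended to $\mathbb R^N$, and (3) yields

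$$
\begin{aligned}
\mathcal B(h_+,h_+)&=\int_D\delta C\,\varepsilon(h_+):\varepsilon(h_+)+\int_{\mathbb R^N}M(\operatorname{div}h_+)^2+2\mu_s|\omega(h_+)|^2\\
&=\int_DC_c\,\varepsilon(h_+):\varepsilon(h_+)+\int_{\mathbb R^N\setminus D}C_s\,\varepsilon(h_+):\varepsilon(h_+)\ \ge\ 0 .
\end{aligned} \tag{12}
$$

The gradient of $h_-$ is symmetric, and it is traceless in $D$. Since the core is soft,

$$
\mathcal B(h_-,h_-)=\int_D\delta C\,\nabla h_-:\nabla h_-\ \le\ 0 . \tag{13}
$$

Taking $\varphi=h_+-h_-$ in (11), we find $\mathcal B(h_+,h_+)=\mathcal B(h_-,h_-)$. Hence both (12) and (13) vanish.

From (13) we get $\nabla h_-=0$ in $D$. From (12) we get $C_c\varepsilon(h_+)=0$ in $D$, and $\varepsilon(h_+)=0$ in the connected set $\mathbb R^N\setminus\overline D$. There $h_+$ is an infinitesimal rigid motion with square integrable gradient, that is, a constant vector $b$.

Replace $v$ by $v-h_++b$. This changes neither the displacement outside $D$ nor the stress $C\varepsilon(u)$, so we again have a solution. Its gradient in $D$ equals $B+\nabla h_-=B$. ∎

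By the two lemmas, $\omega(v)=0$ in $\mathbb R^N$. Thus $v=\nabla W$, where $W$ is constant on the connected set $\mathbb R^N\setminus\overline\Omega$. We normalize this constant to zero. Then

$$
\Delta W=\frac pM\,\chi_{\Omega\setminus D}+(\operatorname{tr}B)\chi_D,\qquad \int_{\mathbb R^N}\Delta W=0,
$$

and these two relations give $\Delta W=(p/M)\rho$.

If $p=0$, then $W=0$ and $B=0$. By (10) we then have $\delta C\,E=0$, so the load is trivial, contrary to the assumption.

Hence $p\neq0$, and $w=(M/p)W$ solves (5) with $A=(M/p)B$. Theorem 2.2 gives i). Finally, substituting $B=(p/M)A$ and $\operatorname{tr}A=1-\theta^{-1}$ into (10), we arrive at (8). ∎

The sufficiency of i), ii) is essentially the confocal construction of [5, 6]. The new statement is their necessity.

## 4 The case of isotropic phases

Let all three phases be isotropic, with $\kappa_c,\mu_c\ge0$. The hydrostatic load $E=I$ has the polarization $pI$ with $p=N(\kappa_m-\kappa_s)$. It is trivial exactly when $\kappa_c=\kappa_s=\kappa_m$.

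**Theorem 4.1.** *Suppose that $\mu_c\ne\mu_s$ and that $\kappa_c,\kappa_s,\kappa_m$ are not all equal. A coated inclusion in $\mathbb R^N$, $N\ge2$, is neutral to the load $E=I$ if and only if $D$ and $\Omega$ are concentric balls and (1) holds.*

*Proof.* By (7), the contrast is definite, so Theorem 3.2 applies. The traceless part of (8) reads

$$
p\,(\mu_c-\mu_s)\operatorname{dev}A=0 .
$$

For $p\ne0$ this says that the confocal ellipsoids are concentric balls, see (6). Since $\operatorname{tr}A=1-\theta^{-1}$, the trace of (8) reads

$$
(\kappa_c-\kappa_s)\Big(1-\frac{1-\theta}{\theta}\cdot\frac{\kappa_m-\kappa_s}{M}\Big)=\frac{\kappa_m-\kappa_s}{\theta},
$$

which is (1). It remains to note that (1) with $p=0$ would make all bulk moduli equal. ∎

Both hypotheses are necessary. If the bulk moduli coincide, every shape is neutral. If $\mu_c=\mu_s$, the traceless part of (8) holds identically, and confocal ellipsoids of any eccentricity are neutral as soon as (1) is satisfied. This agrees with Hill's theorem [9] that the bulk modulus of a composite with constant shear modulus does not depend on its geometry.

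For $\kappa_c=\mu_c=0$, Theorem 4.1 says that a cavity with a homogeneous isotropic lining can be neutral to pressure only if the cavity is a ball and the lining has constant thickness. For $N=2$, it removes the additional inequality required in [10].

## 5 Non-hydrostatic polarizations

In this section $C_c$ is positive definite.

For $\sigma\in L^2(\mathbb R^N;\mathrm{Sym})$, let $y$ be the solution of $\operatorname{div}(C_s\varepsilon(y)-\sigma)=0$ with square integrable gradient, and put $\Gamma\sigma=\varepsilon(y)$. For $\xi\ne0$, the Fourier transform of $y$ is

$$
\hat y(\xi)=-\frac{i}{|\xi|^2}\left(\frac{\hat\sigma\xi}{\mu_s}-\Big(\frac1{\mu_s}-\frac1M\Big)\frac{\xi\cdot\hat\sigma\xi}{|\xi|^2}\,\xi\right). \tag{14}
$$

Note that $M>\mu_s$. We use three standard facts.

- The operator $\Gamma$ is self-adjoint and $0\le\Gamma\le C_s^{-1}$, because $\Gamma C_s$ is the orthogonal projection onto strain fields for the energy inner product.
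- The field $\Gamma\sigma$ is real analytic outside the support of $\sigma$.
- If $G$ is an ellipsoid and $X\in\mathrm{Sym}$, then $\Gamma(X\chi_G)$ is constant in $G$. This is Eshelby's theorem [4]. In any dimension it follows, by a linear change of variables, from the fact that an even smooth homogeneous Calderón–Zygmund operator maps the characteristic function of a ball to a function vanishing in that ball [17].

Equation (2) becomes

$$
\varepsilon(v)=\Gamma(P\chi_\Omega-\tau),\qquad\text{and it implies}\qquad \int_D\tau=|\Omega|\,P . \tag{15}
$$

The second relation is obtained by testing (2) with linear vector fields.

### 5.1 Confocal ellipsoids

**Proposition 5.1.** *If a pair of confocal ellipsoids is neutral to a load, then the polarization of this load is hydrostatic.*

*Proof.* We first show that $\tau$ is constant in $D$. Regard (2) as an equation for $v$ with the positive definite coefficients $C_c$ in $D$ and $C_s$ outside $D$. Among fields with square integrable gradient, it determines $\varepsilon(v)$ uniquely.

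By Eshelby's theorem, the field with strain $\Gamma(P\chi_\Omega-X\chi_D)$ is a solution if $X\in\mathrm{Sym}$ satisfies the finite-dimensional linear equation

$$
X=\delta C\big(E+\Gamma(P\chi_\Omega-X\chi_D)|_D\big).
$$

For $E=P=0$, uniqueness gives $\Gamma(X\chi_D)=0$, and then $X=0$. Thus the linear equation is always solvable, and $\tau=X\chi_D$.

By (15), $X=P/\theta$, so that $\varepsilon(v)=\Gamma(P\rho)$. We have $\hat\rho=-|\xi|^2\hat w$ with $w$ from (4), and (14) gives

$$
\hat v(\xi)=i\,\hat w(\xi)\left(\frac{P\xi}{\mu_s}-\Big(\frac1{\mu_s}-\frac1M\Big)\frac{\xi\cdot P\xi}{|\xi|^2}\,\xi\right).
$$

Both $\hat v$ and $\hat w$ are smooth, since $v$ and $w$ have compact support. Moreover, $\hat w(0)=\int w>0$. Hence the map $\xi\mapsto|\xi|^{-2}(\xi\cdot P\xi)\,\xi$ is smooth at the origin. Being homogeneous of degree one, it is linear. Every vector is an eigenvector of it, so $|\xi|^{-2}\,\xi\cdot P\xi$ is constant. ∎

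### 5.2 Arbitrary shapes

We call traceless loads *shears*.

**Theorem 5.2.** *Let the three phases be isotropic, with $\mu_c,\mu_s,\mu_m$ not all equal, and let*

$$
(\kappa_c-\kappa_s)(\mu_c-\mu_s)\ge0 . \tag{16}
$$

*Then no coated inclusion is neutral to all shears.*

*Proof.* Assume the contrary. If $\mu_m=\mu_s$, then $\mu_c\ne\mu_s$, and a non-zero shear is a non-trivial load with $P=0$. This contradicts Theorem 3.2. Hence $\mu_m\ne\mu_s$, and the polarizations $P=2(\mu_m-\mu_s)E$ run through all traceless matrices.

By (15), these matrices lie in the range $V$ of $\delta C$. Therefore $\mu_c\ne\mu_s$, and by (16) the restriction of $\delta C$ to $V$ is positive or negative definite. We denote its inverse by $\delta C^{-1}$.

Choose shears $E_\alpha$ whose polarizations $P_\alpha$ form an orthonormal basis of the traceless matrices. Let $v_\alpha$, $\tau_\alpha$ be the corresponding fields, and set

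$$
e_\alpha=\tau_\alpha-\theta^{-1}P_\alpha\chi_D .
$$

The field $e_\alpha$ vanishes outside $D$ and takes values in $V$. By (15), it has integral zero, and

$$
\varepsilon(v_\alpha)=\Gamma(P_\alpha\rho-e_\alpha). \tag{17}
$$

**Lemma 5.3.** *All $e_\alpha$ vanish.*

*Proof.* We show that neutrality forces equality in the Hashin–Shtrikman bound, taken in its trace form [8, 19].

The Fourier multiplier $\sum_\alpha P_\alpha:\Gamma(\xi)P_\alpha$ does not depend on the choice of the orthonormal basis. It is therefore invariant under rotations of $\xi$. Being homogeneous of degree zero, it is a constant $\gamma$. By (17),

$$
F:=\sum_\alpha P_\alpha:\Gamma e_\alpha=\gamma\rho-\sum_\alpha P_\alpha:\varepsilon(v_\alpha).
$$

The right-hand side vanishes outside $\Omega$ and has integral zero. The left-hand side is analytic in the connected set $\mathbb R^N\setminus\overline D$. Hence $F$ vanishes outside $\overline D$. Writing $\langle\cdot,\cdot\rangle$ for the $L^2$ product, we obtain

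$$
\sum_\alpha\langle e_\alpha,\Gamma(P_\alpha\rho)\rangle=\int F\rho=(1-\theta^{-1})\int F=0 .
$$

On the other hand, since $e_\alpha$ has integral zero,

$$
\langle e_\alpha,\varepsilon(v_\alpha)\rangle=\langle e_\alpha,E_\alpha+\varepsilon(v_\alpha)\rangle=\langle\delta C^{-1}e_\alpha,\tau_\alpha\rangle=\langle\delta C^{-1}e_\alpha,e_\alpha\rangle .
$$

Pairing (17) with $e_\alpha$ and summing, we arrive at

$$
\sum_\alpha\big\langle e_\alpha,(\delta C^{-1}+\Gamma)e_\alpha\big\rangle=0 .
$$

If $\delta C$ is positive on $V$, the claim follows from $\Gamma\ge0$. If it is negative, we use $\Gamma\le C_s^{-1}$. The eigenvalues of $\delta C^{-1}+C_s^{-1}$ on $V$ have the form $(t_c-t_s)^{-1}+t_s^{-1}$, where $0<t_c<t_s$ are corresponding eigenvalues of $C_c$ and $C_s$. They are negative, and the claim follows again. ∎

Thus $\operatorname{dev}\varepsilon(v_\alpha)$ is constant in $D$. The equilibrium equation in $D$ reduces to $\kappa_c\nabla\operatorname{div}v_\alpha=0$, so $\operatorname{div}v_\alpha$ is constant there as well.

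Let $w$ be the Newtonian potential of $\rho$, so that $\Delta w=\rho$ and $w\to0$ at infinity. By (14) and (17),

$$
M\operatorname{div}v_\alpha=P_\alpha:\nabla^2w .
$$

Hence $\nabla^2w$ is constant in $D$ and vanishes outside $\Omega$. Consequently $w$ solves (5), and $D$, $\Omega$ are confocal ellipsoids by Theorem 2.2. Since $P_\alpha$ is not hydrostatic, this contradicts Proposition 5.1. ∎

The ordering condition (16) is not needed if all loads are admitted.

**Theorem 5.4.** *No coated inclusion is neutral to all loads $E\in\mathrm{Sym}$ in either of the following cases:*

i) *the three phases are isotropic, and $\mu_c,\mu_s,\mu_m$ are not all equal;*

ii) *the core and the matrix are arbitrary, and $\delta C$ is positive or negative definite.*

*Proof.* Suppose that $(D,\Omega)$ is neutral to all loads.

i) By Theorem 5.2, condition (16) fails. Thus $\kappa_c\ne\kappa_s$ and $\mu_c\ne\mu_s$, and $D$, $\Omega$ are concentric balls by Theorem 4.1. By Proposition 5.1, the polarization of a non-zero shear is hydrostatic. Being traceless, it vanishes. But this load is non-trivial, which contradicts Theorem 3.2.

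ii) Every non-zero load is non-trivial. By Theorem 3.2 its polarization is non-zero, so the map $E\mapsto P$ is bijective. Applying Theorem 3.2 to the load with $P=I$, we see that $D$ and $\Omega$ are confocal ellipsoids. Any load with non-hydrostatic polarization now contradicts Proposition 5.1. ∎

The exception in i) does occur. If $\mu_c=\mu_s=\mu_m$, all shears are trivial, and confocal ellipsoids satisfying (1) are neutral to every load.

## A The overdetermined problem

We prove Theorem 2.2. The statement is due to [1], and the proof is included because we assume no smoothness of the boundaries. We compare $w$ with the ellipsoidal solution of an obstacle problem. This method is known from the converse of Newton's theorem and the weak Eshelby conjecture [3, 15] (see also [13]), and an obstacle problem is used in [1] as well.

Let $w$ solve (5). Since $\rho$ is bounded, $w\in W^{2,2}\cap C^1$. Both $w$ and $\nabla w$ vanish on $\mathbb R^N\setminus\Omega$, which is the closure of $\mathbb R^N\setminus\overline\Omega$. For every unit vector $e$,

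$$
0<\int|\nabla\partial_ew|^2=\int\rho\,\partial_e^2w=-|\Omega|\;e\cdot Ae .
$$

Thus $A$ is negative definite. After a Euclidean motion, $A=\operatorname{diag}(A_1,\dots,A_N)$, and in $D$ the function $w$ coincides with

$$
q(x)=c+\tfrac12\,x\cdot Ax .
$$

**Lemma A.1.** *We have $c>0$ and $w\ge\max(0,q)$ in $\mathbb R^N$.*

*Proof.* The continuous function $g=2w-x\cdot\nabla w$ is harmonic in $\Omega\setminus\overline D$. It equals $2c$ on $\overline D$ and $0$ outside $\Omega$, so it lies between $0$ and $2c$. Integration along rays gives

$$
w(x)=\int_1^\infty g(tx)\,\frac{dt}{t^3},
$$

so $w$ lies between $0$ and $c$. Since $w<c$ in $D\setminus\{0\}$, we conclude that $c>0$ and $w\ge0$.

The maximum of $w$ is positive. It is not attained in $\Omega\setminus\overline D$, where $\Delta w=1$. Hence it is attained in $\overline D$, where $\nabla w=Ax$. This shows that $0\in\overline D$.

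Fix a ball $U$ containing $\overline\Omega$ and $\{q\ge0\}$. Choose $y\in D$ so close to $0$ that $|y\cdot Ax|\le2c$ for all $x\in U$. The function

$$
g_y=2(w-q)-(x-y)\cdot\nabla(w-q)
$$

is harmonic in $\Omega\setminus\overline D$, vanishes on $\overline D$, and equals $-2c-y\cdot Ax$ outside $\Omega$. By the maximum principle, $g_y\le0$ in $U$.

For $x\in U$, the function $t\mapsto t^{-2}(w-q)(y+t(x-y))$ is therefore non-decreasing on $(0,1]$. It vanishes for small $t$, so $w\ge q$ in $U$. Outside $U$ we have $q<0=w$. ∎

**Lemma A.2.** *There is a pair of confocal ellipsoids whose potential (4) equals $q$ in the core.*

*Proof.* Take $\ell=1$ and put $b_k=(a_k+1)^{-1}\in(0,1)$. The substitution $s=1-t$ turns (6) into

$$
b_k\frac{\partial\Psi}{\partial b_k}=-A_k,\qquad \Psi(b)=\int_0^1\Big(\prod_{j=1}^N(1-tb_j)^{-1/2}-1\Big)\frac{dt}t .
$$

These are the equations for a critical point of $\Phi(b)=\Psi(b)+\sum_kA_k\log b_k$.

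The function $\Phi:(0,1]^N\to[0,\infty]$ is lower semicontinuous and tends to infinity as any $b_k\to0$. Hence it attains a finite minimum. Moreover,

$$
\frac{\partial\Psi}{\partial b_k}\ge\frac12\int_0^1(1-tb_k)^{-3/2}\,dt\to\infty\quad\text{as }b_k\to1,
$$

so the minimum lies in $(0,1)^N$ and is a critical point. This produces the prescribed matrix $A$. A dilation preserves $A$ and multiplies the constant term by an arbitrary positive factor, so $c$ can be matched as well. ∎

Let $w^*$ be the potential from Lemma A.2. It also solves a problem of the form (5), so Lemma A.1 applies to it.

On the bounded open set $O=\{w>w^*\}$ we have $w>\max(0,q)$, and hence $O\subset\Omega\setminus\overline D$. Thus $\Delta(w-w^*)=1-\Delta w^*\ge0$ in $O$, while $w-w^*=0$ on $\partial O$. By the maximum principle, $O$ is empty. Interchanging the two functions, we obtain $w=w^*$.

Finally, $D=\{\Delta w<0\}$ and $\Omega=\{\Delta w\ne0\}$ up to null sets. Since bodies are the interiors of their closures, $D$ and $\Omega$ coincide with the two confocal ellipsoids. This proves Theorem 2.2.

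## References

[1] *A characterization of confocal ellipsoids by Newtonian potentials and neutral inclusion problem*, preprint (2026), arXiv:2612.29029.

[2] R. M. Christensen, K. H. Lo, *Solutions for effective shear properties in three phase sphere and cylinder models*, J. Mech. Phys. Solids 27 (1979).

[3] E. DiBenedetto, A. Friedman, *Bubble growth in porous media*, Indiana Univ. Math. J. 35 (1986).

[4] J. D. Eshelby, *The determination of the elastic field of an ellipsoidal inclusion, and related problems*, Proc. R. Soc. Lond. A 241 (1957).

[5] Y. Grabovsky, *Bounds and extremal microstructures for two-component composites: a unified treatment based on the translation method*, Proc. R. Soc. Lond. A 452 (1996).

[6] Y. Grabovsky, R. V. Kohn, *Microstructures minimizing the energy of a two phase elastic composite in two space dimensions. I: The confocal ellipse construction*, J. Mech. Phys. Solids 43 (1995).

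[7] Z. Hashin, *The elastic moduli of heterogeneous materials*, J. Appl. Mech. 29 (1962).

[8] Z. Hashin, S. Shtrikman, *A variational approach to the theory of the elastic behaviour of multiphase materials*, J. Mech. Phys. Solids 11 (1963).

[9] R. Hill, *Elastic properties of reinforced solids: some theoretical principles*, J. Mech. Phys. Solids 11 (1963).

[10] H. Kang, *On coated inclusions neutral to bulk strain fields in two dimensions*, Rend. Istit. Mat. Univ. Trieste 48 (2016).

[11] H. Kang, H. Lee, *Coated inclusions of finite conductivity neutral to multiple fields in two-dimensional conductivity or anti-plane elasticity*, European J. Appl. Math. 25 (2014).

[12] H. Kang, H. Lee, S. Sakaguchi, *An over-determined boundary value problem arising from neutrally coated inclusions in three dimensions*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016).

[13] H. Kang, G. W. Milton, *Solutions to the Pólya–Szegő conjecture and the weak Eshelby conjecture*, Arch. Ration. Mech. Anal. 188 (2008).

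[14] M. Kerker, *Invisible bodies*, J. Opt. Soc. Am. 65 (1975).

[15] L. P. Liu, *Solutions to the Eshelby conjectures*, Proc. R. Soc. A 464 (2008).

[16] E. H. Mansfield, *Neutral holes in plane sheet: reinforced holes which are elastically equivalent to the uncut sheet*, Quart. J. Mech. Appl. Math. 6 (1953).

[17] J. Mateu, J. Orobitg, J. Verdera, *Extra cancellation of even Calderón–Zygmund operators and quasiconformal mappings*, J. Math. Pures Appl. 91 (2009).

[18] G. W. Milton, *The Theory of Composites*, Cambridge University Press, 2002.

[19] G. W. Milton, R. V. Kohn, *Variational bounds on the effective moduli of anisotropic composites*, J. Mech. Phys. Solids 36 (1988).

[20] G. W. Milton, S. K. Serkov, *Neutral coated inclusions in conductivity and anti-plane elasticity*, Proc. R. Soc. Lond. A 457 (2001).

[21] A. N. Norris, W. J. Parnell, *Static elastic cloaking, low-frequency elastic wave transparency and neutral inclusions*, Proc. R. Soc. A 476 (2020).
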